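# The exact read complexity of noisy DNA shotgun sequencing

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many noisy reads are needed to reconstruct a random genome of length $n$? For every i.i.d. source and every memoryless read channel, we give a single-letter formula for the critical read length. Above it, we determine the required number of reads up to a factor $1+o(1)$, except possibly at one read length. Below it, $n^{1+\Omega(1)}$ reads are necessary. For uniform genomes with additive noise, we also determine the exact exponent in this second regime and attain it in polynomial time. In particular, the 19% noise threshold of Motahari, Ramchandran, Tse and Ma is sharp.

## 1. The problem and previous results

The genome $X$ is a circular string of $n$ i.i.d. letters. Their law $Q$ has full support on an alphabet $\mathcal A$ of size $q\ge2$. The *windows* of $X$ are the words $X_t=X[t,t+L)$. A *read* is a uniformly random window passed through a memoryless channel $W$, which has a finite output alphabet and distinct rows. A decoder receives $N$ independent reads and must output $X$ exactly, up to rotation.

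Fix $R>0$ and put $L=\lfloor(\ln n)/R\rfloor$. Let $N^*$ be the least $N$ for which success probability $1/2$ is attainable. In all our upper bounds the success probability tends to 1, and in all our lower bounds it tends to 0. Write $H_2=-\ln\sum_aQ(a)^2$, and write $I$ for the mutual information of $W$ with input law $Q$.

**Noiseless reads.** Covering the genome takes $N_{\rm cov}\sim Rn$ reads [1]. Motahari, Bresler and Tse [2], building on [3–5], proved that $N^*\sim N_{\rm cov}$ if $R<H_2/2$, and that reconstruction is impossible if $R>H_2/2$.

**Noisy reads.** The strongest result I know for this model is due to Motahari, Ramchandran, Tse and Ma [6]. Suppose that $R<H_2/2$ and
$$\min_a D\big(W(\cdot|a)\,\|\,QW\big)>H_2/2. \tag{1}$$
Then reads that cover the genome can be cleaned to a vanishing error rate. (Their displayed condition has $H_2$, but their proof and example use $H_2/2$.) For uniform DNA with symmetric errors, (1) permits error rates up to about 19%. Their result has no converse, does not give exact reconstruction, and does not address higher noise.

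Later work treats other genome or error models [7–9], alignment to a known reference [10, 11], overlap detection for a single pair of reads [12], and coded sequences [13]. A related link between channel capacity and sample complexity is known for Gaussian mixtures [14]. None of these determines $N^*$.

## 2. Results

Use the convention $0^0=0$. For $s\in[0,1]$ and a distribution $P$ on $\mathcal A$, define
$$d_s(a)=\sum_yW(y|a)\ln\frac{W(y|a)^s}{\sum_bQ(b)W(y|b)^s},\qquad J(P)=\max_{0\le s\le1}\sum_aP(a)d_s(a),$$
$$\rho=\max_{a\ne b}\ \min_{0\le s\le1}\sum_yW(y|a)^sW(y|b)^{1-s}<1 .$$
Here $J$ is a form of generalized mutual information [15], and $1-\rho$ is a Chernoff–Hellinger divergence [16]. We will see that reads from a window of type $P$ stand out when $J(P)>R$. When $J(P)<R$, the window is *dark*: its reads are hidden among those from the rest of the genome.

Put $D(P)=D(P\|Q)$ and $g(P)=D(P)+H(P)/2$. Since $g(P)=\frac12\sum P\ln(P/Q^2)$, we have $\min g=H_2/2$.

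A *profile* $\pi$ consists of weights $\theta_0,\theta_1,\theta_2\ge0$ summing to 1 and distributions $P_0,P_1,P_2$ on $\mathcal A$. Define
$$J(\pi)=J\Big(\sum_i\theta_iP_i\Big),\qquad \kappa(\pi)=\theta_0g(P_0)+2\theta_1D(P_1)+\theta_2D(P_2),$$
$$\sigma(\pi)=\begin{cases}\theta_2,&\theta_0>0,\\(1-\rho)\theta_2,&\theta_0=0.\end{cases}$$
Call $\pi$ *$R$-admissible* if $\theta_1=0$ or $J(\pi)\le R$.

A profile describes a weak spot: a repeated word of length $\theta_0L$, or a single base if $\theta_0=0$. Of the windows spanning the spot, $\theta_1L$ are dark. The reads from the other $\theta_2L$ windows are absent or misleading. Set
$$C=\min\Big\{\frac{H_2}2,\ \min_{\pi:\,\theta_2=0}\max\{\kappa(\pi),J(\pi)\}\Big\},\qquad
\lambda^*(R)=\sup_{\substack{\pi\ R\text{-admissible}\\ \theta_2>0}}\frac{R-\kappa(\pi)}{\sigma(\pi)} .$$

**Theorem 1 (every source and channel).**

1. If $R<C$, then $\lambda^*(R)<\infty$ and $N^*\le(\lambda^*(R)+o(1))n$. If also $R\ne\min_PJ(P)$, then $N^*\sim\lambda^*(R)\,n$.
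2. If $R>C$, then $N^*\ge n^{1+c}$ for some $c>0$ and all large $n$.

This determines the minimum normalized coverage depth $\lim N^*/N_{\rm cov}$ of [2, 6] for exact reconstruction from noisy reads, for all but at most two values of $R$.

**Corollary 2.** If $R<\min\{H_2/2,\min_PJ(P)\}$, then $N^*\sim N_{\rm cov}/(1-\rho)$. If $Q$ is a capacity-achieving input for $W$, then $C=\min\{H_2/2,I\}$, and this formula for $N^*$ holds for all $R<C$. For every other $Q$, we have $C<I$.

For uniform DNA with symmetric error rate $\alpha<3/4$, this gives
$$C=\min\{\ln2,\ \ln4-h_4(\alpha)\},\qquad N^*\sim\frac{N_{\rm cov}}{(\sqrt{1-\alpha}-\sqrt{\alpha/3})^2}\quad(R<C),$$
where $h_4(\alpha)=-(1-\alpha)\ln(1-\alpha)-\alpha\ln(\alpha/3)$. So the noiseless critical length persists exactly up to $\alpha\approx0.189$.

For asymmetric channels, (1) can be far from necessary. Suppose that $Q$ is uniform, the base A is read as a uniformly random base, and the other three bases are read correctly. The left side of (1) is about $0.18$, well below $\ln 2$. Yet $d_0\ge\ln2$, so $N^*\sim\frac43N_{\rm cov}$ for all $R<H_2/2$.

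The second theorem gives the cost of operating beyond $C$. Let $\mathcal A$ be an abelian group, let $Q$ be uniform, and let $W(y|a)=w(y-a)$. Assume that $\hat w(\chi)=\sum_yw(y)\chi(y)$ is nonzero for every character $\chi$. This includes symmetric errors. Define
$$\Lambda(s)=\begin{cases}\ln\big(q^s\sum_yw(y)^{1+s}\big),&0\le s\le1,\\[2pt] s\ln\sum_\chi|\hat w(\chi)|^{2/s},&s\ge1,\end{cases}\qquad E(R)=\max_{s\ge0}\{sR-\Lambda(s)\}.$$
The two branches agree at $s=1$ by Parseval's identity. For $R<\ln q$ the maximum is attained, $E$ is continuous, and $E(R)=0$ exactly when $R\le I$.

**Theorem 3 (the exact exponent).** In this setting, let $R<\frac12\ln q$ and $\varepsilon>0$.

1. From $n^{1+E(R)/R+\varepsilon}$ reads, a polynomial-time algorithm recovers $X$ with probability tending to 1.
2. With at most $n^{1+E(R)/R-\varepsilon}$ reads, the mutual information between $X$ and the reads is $O(n^{1-c})$ for some $c>0$.

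By Fano's inequality, $N^*=n^{1+E(R)/R+o(1)}$. The transition is all-or-nothing: below it, the reads reveal a vanishing fraction of the genome's entropy.

**Scope.** The decoder for Theorem 1 is not claimed to be efficient. As in [6], insertions and deletions are outside the model.

## 3. Preliminaries

"Whp" means with probability tending to 1. The letter $c$ denotes positive constants that do not depend on $n$. We write $d$ for Hamming distance, $Z$ for a word with law $Q^{\otimes L}$, and $J(x)$ for $J$ of the type of $x$. The function $J(x)$ is Lipschitz with respect to $d/L$. We use the standard estimates of the method of types.

For Theorem 1, we give each start $t$ an independent Poisson$(\lambda)$ number of reads. This is harmless, since the total is $(1+o(1))\lambda n$ whp and a decoder may discard reads.

Let $M_\delta$ be the size of a Hamming ball of radius $4\delta L$ in $\mathcal A^L$. Its exponential rate tends to 0 with $\delta$. We use two facts.

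**(F1)** Let $p\ne p'$ and $\ell\le L$. Given all letters outside $[p,p+\ell)$, at most $M_\delta$ values of $X[p,p+\ell)$ satisfy $d(X[p,p+\ell),X[p',p'+\ell))\le4\delta L$.

Indeed, the letterwise differences modulo $q$ determine the word. If the intervals overlap, they do so recursively.

**(F2)** If $|f|\le\beta$ and $n\,\mathbb Ef(Z)^2\le\beta^2$, then $|\sum_tf(X_t)-n\,\mathbb Ef(Z)|\le L^3\beta$, except with probability $e^{-cL^2}$.

To see this, split the starts into at most $2L$ classes of pairwise disjoint windows, and apply Bernstein's inequality to each class. The error probability allows a union bound over $e^{O(L)}$ functions.

## 4. Theorem 1: the upper bound

We show that a sample from the posterior equals $X$ whp. We compare two explanations of the same reads whose genomes differ in $m$ windows. A probabilistic argument shows that they dispute only $O(m/L)$ reads. A combinatorial argument shows that they dispute $\Omega(m)$ reads. Hence $m=0$.

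Let $R<C$. Every $R$-admissible profile with $\theta_2=0$ has $\kappa>R$. By compactness, $\theta_2$ is bounded away from 0 on the admissible profiles with $\kappa\le R$. Thus $\lambda^*(R)<\infty$.

Fix $\lambda>\lambda^*(R)$. The function $\kappa+\lambda\sigma$ is lower semicontinuous and exceeds $R$ on all $R$-admissible profiles. By compactness again, there is $\eta>0$ such that
$$\kappa(\pi)+\lambda\sigma(\pi)\ge R+5\eta\quad\text{for all $(R+5\eta)$-admissible }\pi. \tag{2}$$
Choose $\varepsilon>0$ and then $\delta>0$ sufficiently small, and put $h=\lfloor\varepsilon L\rfloor$. A word $x$ is *visible* if $J(x)\ge R+\eta$. A read is visible if the window it came from is visible.

### 4.1 Typical properties

Call the interval $[p,p+\ell)$ *bridged* if at least $\varepsilon L$ visible reads start in the open interval
$$S^\circ(p,\ell)=(p+\ell-L+h,\ p-h).$$
This is a robust form of the bridging condition of [17]. We allow $\ell=0$.

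For letters $a\ne b$, choose scores $u_{ab}=-u_{ba}$ on the output alphabet and numbers $\tau_{ab}\in(0,1)$ such that
$$\sum_yW(y|a)e^{-\tau_{ab}u_{ab}(y)}\le\rho+\eta/\lambda. \tag{3}$$
To obtain them, take a nearly optimal $s\in(0,1)$ for the pair $a,b$ in the definition of $\rho$. Set $\tau_{ab}=1-s$, $\tau_{ba}=s$, and $u_{ab}(y)=\ln\frac{W(y|a)+\xi}{W(y|b)+\xi}$ with $\xi>0$ small.

Finally, for a word $x$, let
$$\mu_X^x(y)=\sum_{t:\,d(X_t,x)>\delta L}W(y|X_t).$$

**Lemma 4.** There is $\gamma>0$ such that the following hold whp.

- **(B)** Every interval of length 0 is bridged. If two distinct intervals of the same length $\ell\le L$ carry words at distance at most $4\delta L$, then at least one is bridged.
- **(U)** Words of length $L-2h$ at distinct positions have distance greater than $4\delta L$.
- **(V)** Let $a=X(p)$, $b\ne a$ and $S=[p-L+1,p]$. Let $\Gamma\subseteq S$ be empty, or an interval whose two end windows have $J\le R+3\eta$. Then the sum of $u_{ab}$ over the symbols shown for position $p$ by reads starting in $S\setminus\Gamma$ is at least $\varepsilon L$.
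- **(G)** For every visible word $x$, whether or not it occurs in $X$,
$$W\big(\{y:\mu_X^x(y)>n^{-\gamma}W(y|x)\}\,\big|\,x\big)\le n^{-\gamma}.$$

*Proof.* We begin with an estimate used for both (B) and (V). Fix $p,\ell$, a type $P_0$, and starts $i\le j$ in $[p+\ell-L,p]$. Put $\theta_0=\ell/L$, $\theta_1=(j-i)/L$ and $\theta_2=1-\theta_0-\theta_1$. These weights determine $\sigma$.

Consider the event that $J(X_i),J(X_j)\le R+5\eta$ after $X[p,p+\ell)$ is replaced by a word of type $P_0$. We claim that its probability is at most
$$L^{O(1)}\exp\{\ell g(P_0)+\lambda\sigma L-(R+5\eta)L\}. \tag{4}$$
Fix the types of the two flanks $[i,j)$ and $[i+L,j+L)$, and the type $P_2$ of $[j,i+L)\setminus[p,p+\ell)$. Let $P_1$ be the flank type with the smaller divergence. These three types occur with probability at most $e^{-L(2\theta_1D(P_1)+\theta_2D(P_2))}$. One of the two windows has type $\sum_k\theta_kP_k$, so (2) applies and gives (4). Note also that if $\theta_1=0$, the exponential in (4) is at least 1, by (2) with $P_2=Q$.

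*(B) and (U).* Let $\mathcal U(p,\ell,P_0)$ be the event that the interval is unbridged after this replacement. It depends only on the read starts in $S^\circ(p,\ell)$ and the letters in $[p+\ell-L,p+L)\setminus[p,p+\ell)$.

Let $i,j$ be the first and last starts in $S^\circ(p,\ell)$ whose windows are not visible. If there are none, take $\theta_1=0$. At least $\theta_2L-2h-2$ starts of $S^\circ(p,\ell)$ lie outside $[i,j]$, and on $\mathcal U$ they carry fewer than $\varepsilon L$ reads. For fixed $i,j$, the latter event is independent of $X$ and has probability at most $e^{-\lambda(\theta_2L-2h-2)}(e\lambda/\varepsilon)^{\varepsilon L}$. Since $\sigma\le\theta_2$, multiplying by (4) and summing over $i,j$ gives
$$\Pr\mathcal U(p,\ell,P_0)\le\exp\{\ell g(P_0)-(R+4\eta)L\}. \tag{5}$$
A union bound proves (B) for $\ell=0$.

Now consider two intervals at $p\ne p'$ whose words are within distance $4\delta L$ and have types $P_0,P_0'$.

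- Suppose $p,p'$ are within $2L$ of each other. By (F1), given the letters outside the first interval, the match has probability at most $M_\delta e^{-\ell(D(P_0)+H(P_0))}\le M_\delta e^{-\ell g(P_0)}$. By (5), the pair violates (B) with probability at most $M_\delta e^{-(R+4\eta)L}$. There are $O(nL)$ such pairs.
- Otherwise the match and the two events $\mathcal U$ are independent. By (F1), the match has probability at most $M_\delta e^{-\ell(D(P_0')+D(P_0)+H(P_0))}$. The same holds with the types exchanged, and the geometric mean of the two bounds is $M_\delta e^{-\ell(g(P_0)+g(P_0'))}$. So the pair violates (B) with probability at most $M_\delta e^{-2(R+4\eta)L}$. There are at most $n^2$ such pairs.

Summing over pairs, lengths and types proves (B). Property (U) follows because $S^\circ(p,L-2h)$ is empty.

*(V).* Fix $p$ and $\Gamma=[i,j]$, and use (4) with $\ell=0$. If $\Gamma$ is empty, take $\theta_1=0$. In both cases $|S\setminus\Gamma|\ge\theta_2L-1$. Given $X$, Chernoff's bound and (3) show that the sum is below $\varepsilon L$ with probability at most $\exp\{-\lambda(1-\rho)\theta_2L+(\eta+\varepsilon)L+O(1)\}$. The product with (4) is at most $e^{-(R+3\eta)L}$, and a union bound applies.

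*(G).* Choose $s$ attaining $J(x)$, and let
$$\mathcal T=\Big\{y:\ W(y|x)>0,\ \ \mathbb E\big(W(y|Z)/W(y|x)\big)^s\le e^{-(R+\eta/2)L}\Big\}.$$
Hoeffding's inequality gives $W(\mathcal T|x)\ge1-n^{-c}$, uniformly in $x$. Put
$$f(z)=\mathbf 1\{d(z,x)>\delta L\}\sum_{y\in\mathcal T}\min\{W(y|x),W(y|z)\}.$$
The inequality $\min(1,r)\le r^s$ gives $n\,\mathbb Ef(Z)\le n^{-c}$. Since $W$ has distinct rows, $\min(1,r)\le\sqrt r$ gives $f\le n^{-c}$. By (F2), whp $\sum_tf(X_t)\le n^{-c'}$ for all visible $x$. The probability in (G) is at most $n^{-c}+n^\gamma\sum_tf(X_t)$, which is at most $n^{-\gamma}$ for small $\gamma$. ∎

### 4.2 Two explanations dispute few reads

Let $y_i$ be the reads and $T_i$ their starts. Given the reads, draw $(X',T')$ independently from the posterior law of $(X,T)$. The two explanations are exchangeable, so whp both satisfy Lemma 4.

Call a window of either genome *private* if it is not a window of the other. By (U), both genomes have the same number $m$ of private windows. Call read $i$ *disputed* if $d(X_{T_i},X'_{T'_i})>\delta L$ and at least one of these two windows is both visible and private. Let $\Delta$ be the number of disputed reads.

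**Lemma 5.** There is a constant $K$ such that whp $\Delta\le Km/L$.

*Proof.* Call a genome *good* if it satisfies (U) and (G). Fix a good $X$. We first count, up to rotation, the good genomes $Y$ with exactly $m\ge1$ windows absent from $X$.

Suppose that $Y_u$ and $Y_{u+j}$ both occur in $X$, where $j\le2h$. By (U) they occur at distance $j$ in $X$, so the windows between them also occur in $X$. Hence the private windows of $Y$ form runs of length at least $h$, and in particular $m\ge h$. A run of shared windows is specified by its position in $X$ and its length. A private run is specified by its length and the last letter of each of its windows. So there are at most $m\,n^{3m/h}q^m=e^{O(m)}$ choices of $Y$.

For a fixed such $Y$, define two counts.

- $A(X,T;Y)$ counts the reads for which $x=X_{T_i}$ is visible and absent from $Y$, and $\mu_Y^x(y_i)>n^{-\gamma}W(y_i|x)$.
- $B(X,T;Y)$ counts the reads for which some window $x$ of $Y$, absent from $X$, satisfies $d(x,X_{T_i})>\delta L$ and $\mu_X^x(y_i)\le n^{-\gamma}W(y_i|x)$.

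Each count is Poisson with mean at most $\lambda mn^{-\gamma}$. For $A$, this is (G) for $Y$. For $B$, the reads from windows far from a given $x$ have intensity $\lambda\mu_X^x$, which is at most $\lambda n^{-\gamma}W(\cdot|x)$ on the relevant set.

Therefore each count exceeds $K_1m/L$ with probability at most
$$(e\lambda Ln^{-\gamma}/K_1)^{K_1m/L}\le e^{-\gamma RK_1m/2}.$$
For a large constant $K_1$, the sum over all $Y$ and all $m\ge h$ tends to 0. So whp both counts are at most $K_1m/L$ for all good $Y$ simultaneously. (They vanish when $m=0$.) By exchangeability, the same is true with $(X',T')$ in place of $(X,T)$.

A disputed read whose window in $X$ is visible and private is counted by $A(X,T;X')$ or by $B(X',T';X)$. The other case is symmetric. Thus $\Delta\le4K_1m/L$. ∎

### 4.3 Different genomes dispute many reads

**Lemma 6.** If both explanations satisfy (B), (U) and (V), then $m=O(\Delta)$.

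*Proof.* Link a start $t$ of $X$ to a start $u$ of $X'$ if $d(X_t,X'_u)\le\delta L$. By (U), each start has at most one partner. Every visible read at an unlinked start is disputed. If there are no links, (B) with $\ell=0$ gives $\Delta\ge\varepsilon L\lfloor n/L\rfloor$, and we are done. So assume that links exist.

Call two consecutive linked starts $t,t+k$ a *straight pair* if $k\le L$ and their partners have the form $u,u+k$. Every intermediate window is covered by the two end windows, so
$$d(X_{t+j},X'_{u+j})\le2\delta L\qquad(0\le j\le k). \tag{6}$$
By (U), the start $u+j$ could only be linked to $t+j$. Hence $u,u+k$ is a straight pair of $X'$.

Call every other pair of consecutive linked starts, in either genome, a *gap*, and call $k$ its length. Since straight pairs correspond, the partner of the left end of a gap is the left end of a gap in the other genome. The same holds for right ends. Call these two gaps its *neighbors*. This defines a graph on the gaps with maximum degree two.

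*Step 1: the gaps have small total length.* Call a gap *lit* if at least $\varepsilon L$ visible reads start strictly inside it. By (B) with $\ell=0$, a gap of length $k\ge L$ contains at least $\varepsilon L\lfloor k/L\rfloor$ visible reads. So every lit gap contains $\Omega(k+L)$ disputed reads, and every unlit gap has $k<L$.

Consider an unlit gap $u,u+k$, say in $X'$, whose ends have partners $t,t'$. Then $t'\ne t+k$. The words $X[t+k,t+L)$ and $X[t',t'+L-k)$ are both within $\delta L$ of $X'[u+k,u+L)$. By (B), one of the intervals
$$(t+h,\ t+k-h),\qquad(t'-k+h,\ t'-h)$$
contains the starts of at least $\varepsilon L$ visible reads. If both neighbors have length at least $k-h$, these intervals lie inside them, so one neighbor is lit.

Thus every unlit gap has a neighbor that is lit or is shorter by more than $h$. Every gap is therefore within $L/h+1=O(1)$ steps of a lit gap. It follows that
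$$\sum_{\text{gaps}}(k+L)=O(\Delta).$$
In particular, only $O(\Delta)$ starts of $X$ lie in a gap or within distance $L$ of one.

*Step 2: the remaining private windows.* Let $X_t$ be a private window whose start is farther than $L$ from all gaps. By (6), there is a single offset $o$ such that $d(X_v,X'_{v+o})\le2\delta L$ for all $|v-t|\le L$. For this $t$, relabel the positions of $X'$ so that $o=0$.

Choose $p\in[t,t+L)$ with $a=X(p)\ne X'(p)=b$, and let $S=[p-L+1,p]$. For $v\in S$, the windows $X_v$ and $X'_v$ are distinct but close. By (U), both are private.

Let $\Gamma$ be the smallest interval containing all $v\in S$ with $J(X_v)\le R+2\eta$. Since $\delta$ is small, its end windows have $J\le R+3\eta$ in both genomes. Also, the windows starting in $S\setminus\Gamma$ are visible in both genomes. By (V), the sum of $u_{ab}$ over reads starting in $S\setminus\Gamma$ is at least $\varepsilon L$ under $(X,T)$ and at most $-\varepsilon L$ under $(X',T')$.

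An undisputed read with $T_i\in S\setminus\Gamma$ satisfies $d(X'_{T_i},X'_{T'_i})\le3\delta L$, so $T'_i=T_i$ by (U). The same holds with the explanations exchanged. Undisputed reads therefore contribute equally to the two sums. Since the scores are bounded, $\Omega(L)$ disputed reads must contribute.

In the original labels, each of these reads has $|T_i-t|\le L$ or $|T'_i-(t+o)|\le L$. By (U), the map $t\mapsto t+o(t)$ is injective. So each read is counted for at most $4L+2$ values of $t$, and there are only $O(\Delta)$ such $t$. ∎

Lemmas 5 and 6 give $m=O(m/L)$, so $m=0$ whp. By (U), the set of windows determines the genome up to rotation. The decoder that outputs $X'$ therefore succeeds whp. This proves the upper bound.

## 5. Theorem 1: the lower bounds

**Proposition 7.** Let $\pi$ satisfy $\theta_1=0$ or $J(\pi)<R$. Every decoder fails whp in each of the following cases:

- $\lambda$ is constant and $\kappa(\pi)+\lambda\sigma(\pi)<R$;
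- $\theta_2=0$, $\kappa(\pi)<R$, and $\lambda=n^c$ for a sufficiently small $c>0$.

This implies the remaining parts of Theorem 1. If $R>C$, the definition of $C$ supplies a profile for the second case. When $R>H_2/2$, take $\theta_0=1$ and $P_0\propto Q^2$.

If $\lambda<\lambda^*(R)$, some $R$-admissible profile has $\kappa+\lambda\sigma<R$. The proposition applies to it unless $J(\pi)=R$. In that case $\min J<R$ by assumption. Multiply the three vectors $\theta_iP_i$ by $1-t$, and add $t$ times a minimizer of $J$ to the vector with $i=1$. Since $J$ is convex, the new profile has $J<R$. For small $t>0$, it still has $\kappa+\lambda\sigma<R$.

We need two lemmas.

**Lemma 8 (dark windows).** Suppose $J(P)<R$. Let $\nu=\sum_tW(\cdot|X_t)$, summed over the windows inside a fixed arc of length at least $n/2$. There is $c>0$ such that whp every word $x$ with type within $c$ of $P$ satisfies
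$$\sum_y\frac{W(y|x)^2}{\nu(y)+W(y|x)}\le n^{-c}.$$

*Proof.* When $W(y|x)>0$, put $r=W(y|Z)/W(y|x)$ and $G_{xy}(s)=L^{-1}\ln\mathbb Er^s$. This function is linear in the joint type of $(x,y)$. At the joint type $P\times W$ it equals $G(s)=-\sum_aP(a)d_s(a)$.

Let $s$ minimize $G$ on $[0,1]$. Then $G(s)=-J(P)$ and $sG'(s)\le0\le(1-s)G'(s)$. Tilt the law of $Z$ by $r^s$. Its letters remain independent, so Chebyshev's inequality gives $L^{-1}\ln r=G'_{xy}(s)+o(1)$ with tilted probability at least $1/2$. Hence, whenever the joint type is close enough to $P\times W$,
$$\mathbb E\min(1,r)=e^{LG_{xy}(s)}\,\tilde{\mathbb E}\min(r^{-s},r^{1-s})\ge e^{-L(J(P)+R)/2}.$$

The arc contains at least $n/(3L)$ disjoint windows. Apply Chernoff's bound to the corresponding independent copies of $\min(1,r)$. It gives $\nu(y)\ge n^{c}W(y|x)$, except with probability $\exp(-n^{c})$. So whp this holds for all such pairs $(x,y)$. If the type of $x$ is close enough to $P$, the remaining $y$ have total $W(\cdot|x)$-probability at most $n^{-c}$. ∎

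**Lemma 9 (many alternatives).** Let a discrete random state $\Omega$ determine $X$, and let $\mathsf P_\omega$ be the law of the observation given $\Omega=\omega$. Suppose each state $\omega$ has a set $\mathcal N(\omega)$ of alternatives such that, for $\omega'\in\mathcal N(\omega)$:

1. $\Pr(\omega')\ge\Pr(\omega)$;
2. $\mathrm{TV}(\mathsf P_\omega,\mathsf P_{\omega'})=o(1)$, uniformly;
3. $\omega$ is determined by $\omega'$ and $X(\omega)$.

If $|\mathcal N(\Omega)|\to\infty$ in probability, then $\Pr(\hat X=X)\to0$ for every estimator $\hat X$.

*Proof.* Fix $k$. Keep exactly $k$ alternatives when possible, and none otherwise. Then
$$k\Pr(\hat X=X)\le o(1)+\sum_{\omega'}\Pr(\omega')\sum_{\omega:\,\omega'\in\mathcal N(\omega)}\mathsf P_{\omega'}(\hat X=X(\omega))\le1+o(1),$$
because the events in the inner sum are disjoint. Since $k$ is arbitrary, the lemma follows. ∎

*Proof of Proposition 7.* Choose $B=\Theta(\ln n)$, with $B\ge3L$, so large that whp all subwords of length $B$ are distinct. Take $\lfloor n/(2B)\rfloor$ consecutive blocks of length $B$, and reveal the remaining arc to the decoder. Whp this fixes the rotation, so we may require the decoder to output $X$ itself.

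Choose integers $\ell_i=\theta_iL+O(1)$ summing to $L$, with $\ell_i=0$ when $\theta_i=0$. For $i=0,2$, let $\mathcal T_i$ be a type class of length $\ell_i$ approximating $P_i$. Let $\mathcal F$ consist of the words of length $\ell_1$ in which every prefix, of length $j$ say, has letter counts within $L^{2/3}$ of $jP_1$. A change of measure gives $Q(\mathcal F)\ge e^{-\ell_1D(P_1)-o(L)}$.

Call a boundary $p$ between two blocks *marked* if
$$X[p-1-\ell_1,p-1)\in\mathcal F\quad\text{and}\quad X[p,p+L)\in\mathcal T_0\times\mathcal T_2\times\mathcal F .$$
Its *label* is $X[p,p+\ell_0)$. Boundaries are marked independently, each with probability at least
$$e^{-L\kappa(\pi)-o(L)}\,|\mathcal T_0|^{1/2}. \tag{7}$$
The labels of marked boundaries are independent and uniform on $\mathcal T_0$.

At a marked boundary, the windows starting at $p-j$ with $1\le j\le\ell_1$ have type $\sum_i\theta_iP_i+o(1)$. Lemma 8 applies to them, with $\nu$ taken from the revealed arc. Call the starts $p-j$ with $\ell_1<j\le\ell_1+\ell_2$ *designated*, at the right end $p$ of every block.

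The state $\Omega$ will consist of $X$ and some information about the designated reads. Given the state, the other reads still form an independent Poisson process. Each alternative will preserve the law of the designated reads, and will replace at most $4L$ of the other windows, all dark, by dark windows.

Such a change satisfies condition 2 of Lemma 9. Indeed, let $f$ and $f'$ be the sums of $W(\cdot|x)$ over the old and new windows. The Hellinger bound for Poisson processes, Cauchy–Schwarz and Lemma 8 give
$$\mathrm{TV}^2\le\lambda\sum_y\big(\sqrt{\nu+f}-\sqrt{\nu+f'}\big)^2\le\lambda\sum_y\frac{(f-f')^2}{\nu+f+f'}\le\lambda(8L)^2n^{-c}=o(1).$$
If $\theta_1=0$, the distance is zero. We assign no alternatives to states in which two blocks coincide or the conclusion of Lemma 8 fails.

*Case $\theta_0>0$.* We use Ukkonen's interleaved repeats [3]. Give each block a flag that records whether it has any designated reads. Let $\Omega$ consist of $X$ and the flags. Call a marked boundary *usable* if the preceding block has no designated reads. This multiplies (7) by $e^{-\lambda\ell_2}$.

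Fix $k$ and divide the boundaries into $4k$ consecutive groups of nearly equal size. Whp each group contains at least $M=\lceil n^c|\mathcal T_0|^{1/2}\rceil$ usable boundaries. Between two groups, the events that two labels match are pairwise independent. By Chebyshev's inequality, the groups share a label except with probability at most $|\mathcal T_0|/M^2=o(1)$.

So whp we obtain $k$ quadruples $p_1<p_2<p_3<p_4$ of usable boundaries, with equal labels at $p_1,p_3$ and at $p_2,p_4$. Each gives an alternative: exchange the segments $[p_1,p_2)$ and $[p_3,p_4)$, together with their flags.

This permutes i.i.d. flagged blocks, which gives condition 1. The blocks are distinct, so the two genomes determine the permutation, which gives condition 3. Only four blocks acquire a new successor, and the new successor begins with the same label. In these blocks, only windows starting at $p-j$ with $j\le\ell_1+\ell_2$ can change. Those with $j>\ell_1$ have no reads. The others remain dark, since the new boundary is again marked. So Lemma 9 applies.

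*Case $\theta_0=0$.* Let $a,b$ attain the maximum defining $\rho$. For each boundary $p$, let $\Phi_p$ list the starts of its designated reads and the symbols they show for position $p-1$. Let $\Omega$ consist of $X$ and all the $\Phi_p$.

An alternative changes $X(p-1)$ from $a$ to $b$, or from $b$ to $a$, at one marked boundary, and keeps everything else. We allow it when it does not decrease the probability of the state. Conditions 1 and 3 are immediate. Given $\Phi_p$, the law of the designated reads does not depend on $X(p-1)$. All other windows containing that position are dark, so condition 2 holds.

Let $\mathsf Q_a,\mathsf Q_b$ be the laws of $\Phi_p$ given $X(p-1)=a,b$. Independently of the marking, the change is allowed with probability at least
$$\sum_\phi\min\{Q(a)\mathsf Q_a(\phi),\,Q(b)\mathsf Q_b(\phi)\}\ \ge\ e^{-\lambda\ell_2(1-\rho)-o(L)}. \tag{8}$$
To prove (8), we may assume $\ell_2>0$. The symbol counts are a sufficient statistic for $\Phi_p$. They are independent Poisson variables, with means $\lambda\ell_2W(y|a)$ or $\lambda\ell_2W(y|b)$. Let $s$ minimize $F(s)=\sum_yW(y|a)^sW(y|b)^{1-s}$, and consider the counts $\lfloor\lambda\ell_2W(y|a)^sW(y|b)^{1-s}\rfloor$. By Stirling's formula, their two probabilities are
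$$e^{-\lambda\ell_2(1-F(s)-(1-s)F'(s))-o(L)}\quad\text{and}\quad e^{-\lambda\ell_2(1-F(s)+sF'(s))-o(L)}.$$
Since $F(s)=\rho$ and $sF'(s)\le0\le(1-s)F'(s)$, this proves (8).

By (7) and (8), each of the $\Theta(n/L)$ boundaries independently supplies an alternative with probability at least $e^{-L(\kappa+\lambda\sigma)-o(L)}\ge n^{-1+c}$. Lemma 9 applies again. ∎

Theorem 1 is proved.

*Proof of Corollary 2.* If $R<\min\{H_2/2,\min J\}$, then $R<C$ and only profiles with $\theta_1=0$ are admissible. Those with $\theta_0>0$ have $\kappa\ge\theta_0R$, and hence $(R-\kappa)/\sigma\le R$. Among those with $\theta_0=0$, the maximum is $R/(1-\rho)$, attained at $P_2=Q$.

Next, put $V_s(a|y)\propto Q(a)W(y|a)^s$. Then
$$I-\sum_aQ(a)d_s(a)=\sum_y(QW)(y)\,D\big(V_1(\cdot|y)\,\|\,V_s(\cdot|y)\big).$$
So $J(Q)=I$, and every maximizing $s$ has $d_s=d_1$.

The input $Q$ achieves capacity exactly when $d_1$ is constant. In that case $\min J=I$, and the profile $\theta_1=1$, $P_1=Q$ gives $C=\min\{H_2/2,I\}$. Otherwise, move $P_1$ slightly from $Q$ toward a letter with $d_1(a)<I$. By Danskin's theorem this strictly decreases $J$, while $\kappa$ stays near 0. Hence $C<I$. ∎

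## 6. Proof of Theorem 3

Write $\lambda=N/n$. Extend $w$ and $\hat w$ multiplicatively to words and to characters $\xi$ of $\mathcal A^L$. Put $\psi(y)=q^Lw(y)$. Given $X$, the reads are i.i.d. with law $p_X(y)=n^{-1}\sum_tw(y-X_t)$.

### 6.1 The information bound

If $E(R)=0$, the information is at most $NL\ln q$, which suffices. Otherwise $R>I$, and the maximizer $s$ defining $E(R)$ is positive. By monotonicity we may assume $1\le\lambda=\Theta(n^{-\varepsilon}e^{L(sR-\Lambda(s))})$.

*Case $s\le1$.* We use the soft-covering estimate of Hayashi [18]. Let $U$ be the uniform law on $\mathcal A^L$. If $p$ is the average of $w(\cdot-Z_j)$ over $M$ independent uniform words, then Jensen's inequality and $\ln(1+u)\le u^s/s$ give
$$\mathbb ED(p\|U)\le\sum_yw(y)\ln\big(1+\psi(y)/M\big)\le s^{-1}M^{-s}e^{L\Lambda(s)}.$$
The law $p_X$ is a mixture of $L$ such averages, with $M=\lfloor n/L\rfloor$, and a remainder of weight at most $L/n$. By convexity, the information is at most
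$$N\,\mathbb ED(p_X\|U)\le NL^{O(1)}n^{-s}e^{L\Lambda(s)}=n^{1-\varepsilon+o(1)}.$$

*Case $s>1$.* Let $\mathcal G$ be the event that $p_X(y)\ge q^{-L}/2$ for all $y$. Apply (F2) to the functions
$$f(z)=n^{-1}\psi(y-z)\,\mathbf 1\{\psi(y-z)\le e^{L(I+R)/2}\}.$$
They satisfy $0\le f\le n^{-c}$ and $n\,\mathbb Ef(Z)\to1$. Hence $\Pr(\mathcal G^c)\le e^{-cL^2}$.

The Fourier coefficients of $p_X$ are $\hat w(\xi)S_\xi/n$, where $S_\xi=\sum_t\xi(X_t)$. The $n$ shifts of a nontrivial $\xi$ are distinct characters of $\mathcal A^n$, so $\mathbb E|S_\xi|^2=n$.

Let $\Sigma$ consist of $\mathbf 1_{\mathcal G}$ and all $S_\xi$ with $\lambda|\hat w(\xi)|^2\ge1$. Each $S_\xi$ takes at most $(n+1)^q$ values. With $\bar p=\mathbb E[p_X|\Sigma]$, the information is at most
$$H(\Sigma)+N\,\mathbb ED(p_X\|\bar p).$$
The event $\mathcal G^c$ contributes at most $NL\ln q\cdot\Pr(\mathcal G^c)=o(1)$ to the second term. On $\mathcal G$ we have $\bar p\ge q^{-L}/2$, so $D(p_X\|\bar p)\le2q^L\sum_y(p_X-\bar p)^2$.

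The conditional mean $\bar p$ has mean squared error no larger than that of the Fourier truncation determined by $\Sigma$. By Parseval's identity, the information is therefore at most
$$O(\ln n)\sum_\xi\min\{1,\lambda|\hat w(\xi)|^2\}\le O(\ln n)\,\lambda^{1/s}e^{L\Lambda(s)/s}=n^{1-\varepsilon/s+o(1)}.$$
This proves part 2.

### 6.2 Filters

The algorithm tests each possible window with a linear statistic of the reads. For a real function $\varphi$ on $\mathcal A^L$, put
$$K(z)=\sum_yw(y)\varphi(y+z),\qquad V(z)=\sum_yw(y)\varphi(y+z)^2 .$$
Write $\langle\cdot\rangle$ for the uniform average and $|z|$ for Hamming weight. Call a pair $(r,v)$ *attainable* if, for each $\zeta>0$, there are $b<1$, $c>0$, and functions $\varphi$ for all large $L$, such that
$$K(0)\to1,\qquad|K(z)|\le b^{|z|}+e^{-cL},$$
$$\langle K^2\rangle\le e^{-L(r-\zeta)},\qquad\langle\varphi^2\rangle\le e^{L(v-r+\zeta)},\qquad\max|\varphi|,\ \max V\le e^{L(v+\zeta)}.$$
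Taking tensor products over two groups of coordinates shows that the attainable pairs form a convex set.

**Lemma 10.** For every $s>0$, the pair $r=\Lambda'(s)$, $v=sr-\Lambda(s)$ is attainable. At $s=1$, either one-sided derivative may be used.

*Proof.* *First branch, $s\le1$.* Take
$$\varphi(y)=e^{-L\Lambda(s)}\psi(y)^s\,\mathbf 1\{|\ln\psi(y)-Lr|\le\zeta L/2\}.$$
Then $K(0)$ is the probability of the indicated event under the product law proportional to $w^{1+s}$. It tends to 1 by the law of large numbers. Dropping the indicator gives
$$0\le K(z)\le\prod_ik(z_i),\qquad k(a)=\frac{\sum_yw(y)w(y+a)^s}{\sum_yw(y)^{1+s}}.$$
Here $k(0)=1$. For $a\ne0$, we have $k(a)<1$ by the equality case of Hölder's inequality.

Also $\max\varphi\le e^{L(v+\zeta/2)}$, and $\langle\varphi\rangle\le e^{-L(r-\zeta/2)}K(0)$. The remaining bounds follow from $\langle K^2\rangle\le\langle K\rangle=\langle\varphi\rangle$, from $\langle\varphi^2\rangle\le\langle\varphi\rangle\max\varphi$, and from $V\le K\max\varphi$.

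*Second branch, $s\ge1$.* Let $\nu$ be the probability law on characters with $\nu(\chi)\propto|\hat w(\chi)|^{2/s}$, extended multiplicatively. Differentiation gives $r=H(\nu)$ and $v=\mathbb E_\nu\ln|\hat w|^{-2}\ge0$. Let
$$\mathcal T=\{\xi:\ \nu(\xi)\le e^{-L(r-\zeta/2)},\ \ |\hat w(\xi)|^{-2}\le e^{L(v+\zeta/2)}\},\qquad\varphi=\sum_{\xi\in\mathcal T}\frac{\nu(\xi)}{\hat w(\xi)}\,\xi .$$
The set $\mathcal T$ is closed under conjugation, so $\varphi$ is real. Hoeffding's inequality gives $\nu(\mathcal T^c)\le e^{-cL}$.

Hence $K=\sum_{\xi\in\mathcal T}\nu(\xi)\xi$ is uniformly within $e^{-cL}$ of $\prod_ik(z_i)$, where now $k=\sum_\chi\nu(\chi)\chi$. We have $k(0)=1$, and $|k(a)|<1$ for $a\ne0$ because $\nu$ has full support. Parseval's identity gives the two bounds on averages. Finally, $\max V\le\max\varphi^2\le e^{L(v+\zeta/2)}$. ∎

It follows that $(r,E(r))$ is attainable for every $r\in(I,\ln q)$. If the maximizer $s$ is not 1, then $r=\Lambda'(s)$ and Lemma 10 applies directly. If it is 1, then $r$ lies between the two one-sided derivatives, and convexity applies.

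### 6.3 The algorithm

Choose an attainable pair with $r>R$ and $v<E(R)+\varepsilon R$. If $R\ge I$, such a pair exists by continuity of $E$. If $R<I$, use Lemma 10 with small $s$. Take $\zeta$ sufficiently small. For every $x\in\mathcal A^L$, compute
$$T(x)=\lambda^{-1}\sum_{i=1}^N\varphi(y_i-x)-n\langle\varphi\rangle,$$
and accept $x$ if $T(x)>(1+b)/2$. We show that whp the accepted words are exactly the windows of $X$.

The conditional mean is
$$\mathbb E[T(x)|X]=\sum_tK(X_t-x)-n\langle K\rangle .$$
Since $R<\frac12\ln q$, we can choose $\delta>0$ with $n^2M_\delta q^{-L}\to0$. By (F1), whp distinct starts have windows more than $4\delta L$ apart. So at most one window is within $\delta L$ of any given $x$.

To handle the other windows, apply (F2) to $f(z)=K(z-x)\mathbf 1\{|z-x|>\delta L\}$. Both $\max|f|$ and $n\langle f^2\rangle$ are at most $n^{-c}$, and
$$n|\langle f\rangle-\langle K\rangle|\le2nM_\delta q^{-L}=o(1).$$
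Thus whp, uniformly in $x$, the conditional mean is $1+o(1)$ if $x$ is a window and at most $b+o(1)$ otherwise.

Each summand $\lambda^{-1}\varphi(y_i-x)$ has absolute value at most $n^{-c}$. The conditional variance of $T(x)$ is at most $\lambda^{-1}\sum_tV(X_t-x)$. Both $\max V/\lambda$ and $n\langle V\rangle/\lambda=n\langle\varphi^2\rangle/\lambda$ are at most $n^{-c}$. So by (F2), whp this variance is at most $n^{-c'}$ for all $x$. Bernstein's inequality and a union bound now show that every $T(x)$ is within $o(1)$ of its conditional mean.

This recovers the set of windows. By (F1), whp all subwords of length $L-1$ are distinct. Chaining the windows by their overlaps therefore recovers $X$. Since $q^L=n^{O(1)}$, the algorithm runs in polynomial time. Theorem 3 is proved. ∎
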